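\documentclass[12pt,reqno,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb{N}}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\ESC}{\mathrm{ESC}}
\newcommand{\TS}{\mathrm{TS}}

\begin{document}

\title[Iterated escaping]{Iterated escaping computes generics at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We characterize, for every $n$, the reals that compute an
  $n$-generic and the reals that compute a weakly $n$-generic, in
  terms of rates of growth alone. A real computes a weakly
  $(n+1)$-generic exactly when it computes $n$ functions which
  infinitely often outgrow one another by any given $\Delta^0_{n+1}$
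  margin. The number $n$ is optimal, and this characterization extends
  to the successor levels of the hyperarithmetic hierarchy. We also
  show that the FIP degrees are exactly those that compute an infinite
  descending chain of relatively hyperimmune functions. In reverse
  mathematics, it follows that each arithmetical level of the Baire
  category theorem is equivalent, given induction, to a non-domination
  principle, and is implied by a thin set theorem.
\end{abstract}

\maketitle

\section{Introduction}

Two of the oldest ways for a real to be noncomputable are for it to be
typical in the sense of Baire category, and for it to compute a
function that is occasionally very large. The first easily gives the
second. The converse is much less clear: a generic real must copy
particular strings, while a large number seems to carry no particular
string at all.

\begin{defn}
  A real $G$ \emph{meets} a set $W\subseteq 2^{<\omega}$ if some
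  initial segment of $G$ is in $W$. It \emph{avoids} $W$ if some
  initial segment of $G$ has no extension in $W$. It is
  \emph{$n$-generic} if it meets or avoids every $\Sigma^0_n$ set, and
  \emph{weakly $n$-generic} if it meets every dense $\Sigma^0_n$ set.
\end{defn}

The comparison between genericity and growth runs through the study of
the finite intersection principle. A degree is \emph{FIP} if, for
every computable family of sets that are not all empty, it enumerates
a subfamily that is maximal with the finite intersection property.
Dzhafarov and Mummert \cite{DM} placed these degrees between two
growth conditions. Every FIP degree is \emph{hyperimmune}, meaning
that it computes a function dominated by no computable function, and
every degree computing a function dominated by no $\Delta^0_2$
function is FIP. Diamondstone, Downey, Greenberg and Turetsky
\cite{DDGT} showed that 1-generic degrees are FIP, and proved the
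converse below $\mathbf{0}'$. Cholak, Downey and Igusa removed this
restriction.

\begin{thm}[Cholak, Downey and Igusa \cite{CDI}]\label{cdi}
  The FIP degrees are the degrees that compute a 1-generic. Moreover,
  $\RCA$ proves that the finite intersection principle is equivalent
  to the existence of a 1-generic relative to every set.
\end{thm}

One would then like a way of recognizing the reals that compute a
generic, at this level and at the higher ones. For weak genericity,
growth settles the first two levels.

\begin{thm}[Kurtz \cite{Ku}]
  A real computes a weakly 1-generic if and only if it has hyperimmune
  degree.
\end{thm}

\begin{thm}[Andrews, Gerdes and Miller \cite{AGM}]\label{agm}
  A real computes a weakly 2-generic if and only if it computes a
  function dominated by no $\Delta^0_2$ function. A function dominated
  by no $\Delta^0_3$ function computes a 2-generic. However, for any
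  countable family of functions, there is a function that is dominated
  by none of them and computes no weakly 3-generic.
\end{thm}

The last statement suggests that the connection ends at the second
level. Kurtz's theorem does relativize, but it then gives a generic
computable only with the help of $\emptyset^{(n)}$. For recent work
on the analogous question over Turing ideals, see Bienvenu, Greenberg,
Patey and Turetsky \cite{BGPT}.

We show that the connection continues through every level. Each new
level needs one more function, which must outgrow the previous one.

A \emph{bound} is a nondecreasing function $F$ with $F(x)\ge x$. An
\emph{$n$-tuple} is a sequence $h=(h_1,\dots,h_n)$ of nondecreasing
functions, and $h_0$ will denote the identity when we discuss tuples.
We write $h\uh x$ for the finite list of the values $h_i(t)$ with
$t<x$. A partial $\Delta^0_m$ function is one that is partial
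computable in $\emptyset^{(m-1)}$.

\begin{defn}
  Let $F$ be a bound and let $x\le y$. An $n$-tuple $h$ is
  \emph{$F$-separated on $[x,y]$} if
  \[ h_{i+1}(x)>F(h_i(y))\qquad\text{for all } i<n. \]
  \begin{enumerate}
  \item $h$ \emph{escapes} $F$ if it is $F$-separated on $[x,F(x)]$
    for infinitely many $x$.
  \item $h$ \emph{strongly escapes} $\Delta^0_m$ if the following
    holds for every $\Delta^0_m$ bound $F$ and every partial
    $\Delta^0_m$ function $p$. If $p(h\uh x)$ is defined and at least
    $x$ for every $x$, then $h$ is $F$-separated on $[x,p(h\uh x)]$
    for infinitely many $x$.
  \end{enumerate}
\end{defn}

For example, a pair escapes $F$ if infinitely often we have both
$h_1(x)>F(F(x))$ and $h_2(x)>F(h_1(F(x)))$. A single function escapes
all $\Delta^0_m$ bounds just in case no $\Delta^0_m$ function
dominates it. In both parts of the definition, $h$ is only ever asked
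to be large, and never to take a specified value.

\begin{thm}\label{main}
  Let $n\ge 1$.
  \begin{enumerate}
  \item A real computes a weakly $(n+1)$-generic if and only if it
    computes an $n$-tuple that escapes every $\Delta^0_{n+1}$ bound.
  \item A real computes an $n$-generic if and only if it computes an
    $n$-tuple that strongly escapes $\Delta^0_n$.
  \item An $n$-tuple that escapes every $\Delta^0_{n+2}$ bound
    computes an $(n+1)$-generic.
  \item For every countable family of bounds, there is an $n$-tuple
    that escapes all of them and computes no weakly $(n+2)$-generic.
  \end{enumerate}
\end{thm}

Theorem \ref{agm} is the case $n=1$ of parts (1), (3) and (4). Part
(4) shows that the number of functions in (1) cannot be lowered, even
if the bounds are allowed to be of arbitrarily high complexity. In
Section \ref{trans} we extend (1) to all computable ordinals.

Part (2) applies in particular to the FIP degrees. For these there is
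a second characterization, in which only total functions appear. Call
$\langle h_i\mid i<\omega\rangle$ a \emph{descending chain} if, for
every $i$, no function computable from $\bigoplus_{j>i}h_j$ dominates
$h_i$.

\begin{thm}\label{chain}
  A degree is FIP if and only if it computes a descending chain.
\end{thm}

The proof of Theorem \ref{main} uses the functions $h_i$ as bounds on
quantifiers, a device familiar from the Paris--Harrington theorem.
This gives guesses at arithmetical facts, which are correct on certain
intervals of stages and unreliable elsewhere. The main difficulty is
that there are only $n$ functions for $n+1$ quantifiers, so that even
during a good interval we are offered false witnesses. A priority
ordering by index does not cope with these, and we order requirements
by the size of their witnesses instead.

The last section concerns reverse mathematics. There we extend to
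every level a theorem of Conidis \cite{Co} relating escaping to the
Baire category theorem, and deduce that the thin set theorem for
$(n+1)$-tuples yields $n$-generics. Background on computability can be
found in \cite{So}, and on reverse mathematics in \cite{Si}.

\section{Escaping tuples}\label{tuples}

In this section we give two sources of escaping tuples, and then the
lemma that lets us use them. The first source is genericity, which
provides the forward directions of Theorem \ref{main}(1) and (2).

\begin{lem}\label{L:easy}
  Every weakly $(n+1)$-generic computes an $n$-tuple that escapes all
  $\Delta^0_{n+1}$ bounds. Every $n$-generic computes an $n$-tuple
  that strongly escapes $\Delta^0_n$.
\end{lem}

\begin{proof}
  Write the generic as $0^{g(0)}10^{g(1)}1\cdots$. This coding lets us
  apply genericity to $g$ and to subsets of $\omega^{<\omega}$. For
  $1\le i\le n$, put
  \[ h_i(x)=\max\{g(nz+i-1):z\le x\}. \]
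  A string $\sigma\in\omega^{<\omega}$ of length $nx$ determines
  $h\uh x$.

  Given such a $\sigma$, a bound $F$ and $y\ge x$, we can extend
  $\sigma$ so as to make $h$ $F$-separated on $[x,y]$. Append numbers
  $k_1,\dots,k_n$ that exceed all entries of $\sigma$ and satisfy
  $k_1>F(y)$ and $k_{i+1}>F(k_i)$. Then append zeros up to length
  $n(y+1)$. Each $h_i$ now has constant value $k_i$ on $[x,y]$.

  Fix $x_0$. If $F$ is $\Delta^0_{n+1}$, the strings that ensure
  separation on $[x,F(x)]$ for some $x\ge x_0$ therefore form a dense
  $\Delta^0_{n+1}$ set. This proves the first statement. For the
  second, let $F$ and $p$ be as in the definition of strong escaping.
  The strings that ensure separation on $[x,p(h\uh x)]$ for some
  $x\ge x_0$ form a $\Sigma^0_n$ set. Since $p$ is defined along $h$,
  every initial segment of $g$ has an extension in this set. So $g$
  does not avoid it, and hence meets it.
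\end{proof}

The second source is ordinary non-domination, used $n$ times in
succession.

\begin{lem}\label{L:iterate}
  Let $F$ be a bound. There are functions $F_0,\dots,F_{n-1}$, with
  $F_i$ defined and computed from $F\oplus h_1\oplus\dots\oplus h_i$
  once the earlier conditions hold, such that the $n$-tuple $h$
  escapes $F$ provided that, for each $i<n$, we have
  $h_{i+1}(x)>F_i(x)$ infinitely often.
\end{lem}

\begin{proof}
  Let $X_0=\N$, and let
  \[ X_{i+1}=\{x\in X_i: h_{i+1}(x)>F(h_i(F(x)))\}. \]
  We need $X_n$ to be infinite. Suppose that $X_i$ is infinite. Write
  $x^+$ for its least element that is at least $x$, and put
  $F_i(x)=F(h_i(F(x^+)))$. If $h_{i+1}(x)>F_i(x)$, then
  $x^+\in X_{i+1}$, because $h_{i+1}$ is nondecreasing. If this
  happens infinitely often, then $X_{i+1}$ is infinite.
\end{proof}

Now consider a $\Pi^0_m$ formula
$\theta(c)\equiv\forall y_1\exists y_2\cdots R(c,y_1,\dots,y_m)$, with
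$R$ computable. Write $\theta[b_1,\dots,b_m](c)$ for the decidable
statement obtained by restricting each $y_i$ to be less than $b_i$.

\begin{lem}\label{L:bounded}
  There is a $\Delta^0_{m+1}$ bound $B$ such that, whenever $c\le b_0$
  and $b_{i+1}>B(b_i)$ for all $i<m$, we have
  $\theta(c)\leftrightarrow\theta[b_1,\dots,b_m](c)$.
\end{lem}

\begin{proof}
  For $i<m$ and $c,y_1,\dots,y_i\le b$, consider the subformula that
  begins with the quantifier on $y_{i+1}$. Using $\emptyset^{(m)}$,
  find its least witness if it is existential and true, and its least
  counterexample if it is universal and false. Let $B(b)$ be the
  maximum of $b$ and all these numbers. The $b_i$ in the statement are
  increasing. So, by downward induction on $i$, each such subformula
  agrees with its restricted version on arguments that are at most
  $b_i$.
\end{proof}

We will use the following consequence of monotonicity without further
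comment. If $h$ is $B$-separated on $[x,y]$ and $t\in[x,y]$, then
$h_1(t)>B(y)\ge y$, and $h_{i+1}(t)>B(h_i(t))$ for $1\le i<n$.

\section{Construction}\label{construction}

Let $\langle W_e\rangle$ be a uniformly $\Sigma^0_{n+1}$ sequence of
sets of strings. Fix a $\Pi^0_n$ formula $\theta$ such that
$\tau\in W_e$ if and only if
$\exists u\,\theta(\langle e,\tau,u\rangle)$. We call
$c=\langle e,\tau,u\rangle$ an \emph{$e$-code}, and $\tau$ its
\emph{string}. The code is \emph{true} if $\theta(c)$ holds. We choose
the coding so that $c\ge|\tau|$. Let $B$ be given by Lemma
\ref{L:bounded} for $\theta$.

Given an $n$-tuple $h$, we compute a real $G$, defining $G(t)$ at
stage $t$. A code $c$ is \emph{believed} at stage $t$ if $c<h_1(t)$
and $\theta[h_1(t),\dots,h_n(t)](c)$ holds. By Lemma \ref{L:bounded}:
\begin{equation}\label{correct}
  \parbox{0.82\textwidth}{If $h$ is $B$-separated on $[x,y]$, then at
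    each stage in $[x,y]$, a code $c\le y$ is believed if and only if
    it is true.}
\end{equation}
Codes larger than $y$ may well be believed in error.

Requirements enter the construction slowly. Let
\[ k(t)=\min\bigl(\{t\}\cup\{k:h_1(k)\ge t\}\bigr). \]
This function is nondecreasing and tends to infinity, and $k(t)\le x$
whenever $t\le h_1(x)$.

At stage $t$, for each $e\le k(t)$, let $c_e$ be the least believed
$e$-code whose string is comparable with $G\uh t$, if there is one.
Call $e$ \emph{active} if $c_e$ exists and its string properly extends
$G\uh t$. If no $e$ is active, let $G(t)=0$. Otherwise \emph{choose}
the least of the codes $c_e$ with $e$ active, and let $G(t)=\tau(t)$,
where $\tau$ is its string. If $\tau=G\uh(t+1)$, we say that the
chosen code is \emph{completed} at stage $t$.

This defines $G\le_T h$. In the next lemma, $f^j$ is the $j$th iterate
of $f$.

\begin{lem}\label{L:main}
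  Let $f$ be a bound with $f(t)>t$. Suppose that for every $t\ge e$
  there is a true $e$-code of size at most $f(t)$ whose string
  properly extends $G\uh t$. If $h$ escapes
  \[ F(x)=B(x)+f^{x+2}(x), \]
  then $G$ meets $W_e$.
\end{lem}

\begin{proof}
  Suppose that $G$ does not meet $W_e$. Take $x$ with $k(x)\ge e$ such
  that $h$ is $F$-separated on $[x,y]$, where $y=F(x)$. Then $x\ge e$,
  and \eqref{correct} applies to $[x,y]$. Also $k(y)\le x$, since
  $h_1(x)>y$.

  Suppose that a $d$-code $c\le y$ is chosen at a stage $t\in[x,y)$.
  Beliefs about codes up to $y$ do not change during $[x,y]$, and a
  string that is incomparable with $G\uh t$ stays incomparable as $G$
  grows. So $c$ remains $c_d$ during $[t,y]$ for as long as its string
  is comparable with the part of $G$ built so far. This has two
  consequences.
  \begin{enumerate}
  \item[(a)] If $c$ is not completed at stage $t$, then $d$ is active
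    at stage $t+1$ with the same code. So the code chosen at stage
    $t+1$ is at most $c$.
  \item[(b)] If $c$ is completed at stage $t$, then $d$ is not active
    at any stage in $(t,y]$.
  \end{enumerate}

  For $j\le x+2$, let $t_j=f^j(x)$, so that $x\le t_j\le y$. We claim
  that, for each $j\le x+1$, a code of size at most $y$ is completed
  at some stage in $[t_j,t_{j+1})$.

  By hypothesis and \eqref{correct}, at stage $t_j$ the code $c_e$
  exists, is at most $t_{j+1}$, and is true. Its string is not an
  initial segment of $G$, as $G$ does not meet $W_e$. So $e$ is
  active, and the code chosen at stage $t_j$ is at most $t_{j+1}$. By
  (a), the chosen code stays at most $t_{j+1}$ until a completion
  occurs. If none occurs in $[t_j,t_{j+1})$, then the code chosen at
  stage $t_{j+1}$ is at most $t_{j+1}$, although its string has length
  greater than $t_{j+1}$. This is impossible, which proves the claim.

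  We have found $x+2$ completions. By (b) they belong to distinct
  indices $d$. But all of these indices are at most $k(y)\le x$, a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (3)]
  Let $\langle W_e\rangle$ list all $\Sigma^0_{n+1}$ sets. If $W_e$ is
  dense, then $\emptyset^{(n)}$ can find, above each string of length
  $t$, a proper extension with a true $e$-code. This gives a
  $\Delta^0_{n+1}$ function $f$ as in Lemma \ref{L:main}, and then $F$
  is also $\Delta^0_{n+1}$. So $G$ is weakly $(n+1)$-generic whenever
  $h$ escapes all $\Delta^0_{n+1}$ bounds. With Lemma \ref{L:easy},
  this proves (1).

  For (3), suppose only that $G$ does not avoid $W_e$. Define $f(t)$
  using just those strings of length $t$ that have a proper extension
  in $W_e$. These include $G\uh t$, and $\emptyset^{(n+1)}$ can
  identify them. So $f$ and $F$ are $\Delta^0_{n+2}$, and $G$ meets
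  $W_e$.
\end{proof}

Replacing a function by its running maximum preserves non-domination,
so Lemma \ref{L:iterate} gives the following.

\begin{cor}\label{C:iterate}
  Suppose that, for $1\le i\le n$, no function computable from
  $\emptyset^{(n)}\oplus h_1\oplus\dots\oplus h_{i-1}$ dominates
  $h_i$. Then $h_1\oplus\dots\oplus h_n$ computes a weakly
  $(n+1)$-generic.
\end{cor}

\section{The generic case}

For Theorem \ref{main}(2) we have one function for each quantifier.
False witnesses then disappear altogether during a good interval, and
priority by index works.

\begin{proof}[Proof of Theorem \ref{main}(2)]
  One direction is in Lemma \ref{L:easy}. For the other, let $h$
  strongly escape $\Delta^0_n$, and let $\langle W_e\rangle$ list the
  $\Sigma^0_n$ sets. Define codes as in Section \ref{construction},
  now from a $\Pi^0_{n-1}$ formula $\theta$, and let $B$ be the
  corresponding $\Delta^0_n$ bound. (For $n=1$, $\theta$ is computable
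  and $B$ is the identity.) A code $c$ is believed at stage $t$ if
  $c<h_1(t)$ and $\theta[h_2(t),\dots,h_n(t)](c)$ holds. If $h$ is
  $B$-separated on $[x,y]$, then at each stage of that interval
  \emph{every} believed code is true, and every true code up to $y$ is
  believed.

  At stage $t$, look for the least $e\le t$ such that some believed
  $e$-code has a string properly extending $G\uh t$, and no believed
  $e$-code has a string that is an initial segment of $G\uh t$. Take
  the least believed $e$-code of the first kind, and follow its string
  for one bit. If there is no such $e$, let $G(t)=0$. Note that
  $G\uh x$ is computed from $h\uh x$.

  Suppose that $e$ is least such that $G$ neither meets nor avoids
  $W_e$. Choose $t_0>e$ so that, for each $d<e$, either $G\uh t_0$ has
  no extension in $W_d$, or there is a true $d$-code below $t_0$ whose
  string is an initial segment of $G\uh t_0$.

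  Let $p(h\uh x)$ be the least true $e$-code whose string properly
  extends $G\uh x$. The same rule, applied to arbitrary finite inputs,
  defines a partial $\Delta^0_n$ function $p$. It is defined along $h$
  because $G$ does not avoid $W_e$, and $p(h\uh x)>x$. So there is
  $x\ge t_0$ such that $h$ is $B$-separated on $[x,y]$, where
  $y=p(h\uh x)$. Let $\tau$ be the string of the code $y$.

  During $[x,y]$ no index $d<e$ is selected, by the choice of $t_0$.
  No believed $e$-code has a string that is an initial segment of $G$,
  since $G$ does not meet $W_e$. Finally, $y$ is believed, and it
  remains the least believed $e$-code extending $G\uh t$ while $G$
  follows $\tau$. As $|\tau|\le y$, it follows that $\tau\prec G$.
  Thus $G$ meets $W_e$, a contradiction.
\end{proof}

\section{The lower bound}

We now prove Theorem \ref{main}(4). The argument is modeled on the
standard proof that rational perfect set forcing \cite{Mi} adds no
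Cohen real. We make the outputs of each functional converge along the
successors of each node of a tree, so that they are confined to a thin
closed set. Here the limits are $n$-fold, and the point is to obtain
all of them from $\emptyset^{(n+1)}$.

In this section a \emph{string} is a finite initial segment of an
$n$-tuple. We write $\Phi_e^\sigma$ for the finite binary output of
the $e$th functional with oracle $\sigma$.

A pair $(\sigma,E)$, with $E\subseteq\{0,\dots,j\}$, is \emph{prepared
  for $j$} if the following hold for each $e\le j$.
\begin{itemize}
\item If $e\notin E$, then the lengths $|\Phi_e^\rho|$ for
  $\rho\succeq\sigma$ are bounded.
\item If $e\in E$, then every extension of $\sigma$ has further
  extensions $\rho$ with $|\Phi_e^\rho|$ arbitrarily large.
\end{itemize}
Using $\emptyset''$ we can extend any string to a pair prepared for
$j$. For each $e\le j$ in turn, ask the $\Sigma^0_2$ question whether
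the current string has an extension above which the lengths are
bounded. If so, pass to that extension. If not, put $e$ into $E$.

Fix a prepared pair $(\sigma,E)$. A sequence
$\bar k=(k_1<\dots<k_i)$ with $i\le n$ is \emph{admissible} if its
entries exceed $|\sigma|$ and all numbers occurring in $\sigma$. For
admissible $\bar k$ of length $n$, define a string $\sigma(\bar k)$ in
two steps. First extend $\sigma$ by giving the $i$th function the
value $k_i$ at all arguments from $|\sigma|$ through $k_1$. Then
search for a further extension on which each $\Phi_e$ with $e\in E$
has output of length at least $k_n$. Let $z(\bar k)\in(2^\omega)^E$
consist of these outputs, padded with zeros.

For admissible $\bar k$ of length less than $n$, let $z(\bar k)$ be a
cluster point of the sequence
$\langle z(\bar k{}^\frown k)\rangle_k$. All coordinates of these
points extend the corresponding outputs $\Phi_e^\sigma$.

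\begin{lem}\label{L:cluster}
  The points $z(\bar k)$ can be chosen computable from
  $\emptyset^{(n+1)}$, uniformly in the prepared pair and in $\bar k$.
\end{lem}

\begin{proof}
  Let $P_0=\emptyset$. By the low basis theorem \cite{JS}, choose
  $P_{i+1}\ge_T P_i'$ of PA degree relative to $P_i'$, with
  $P_{i+1}'\equiv_T P_i''$. Then $P_i'\equiv_T\emptyset^{(i+1)}$ for
  all $i$.

  The cluster points of a $P_i$-computable sequence in Cantor space
  are the paths through the tree of strings extended by infinitely
  many of its terms. This tree is infinite and co-c.e.\ in $P_i'$. So
  $P_{i+1}$ computes a cluster point, uniformly in an index for the
  sequence. The points $z(\bar k)$ with $|\bar k|=n$ are uniformly
  computable. By induction, those with $|\bar k|=n-i$ can be chosen
  uniformly $P_i$-computable. Finally, $P_n\le_T\emptyset^{(n+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
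  Fix a computable bijection $\#:\omega^{<\omega}\to\omega$ with
  $\#\eta<\#(\eta^\frown m)$. To each $\eta$ of length $jn+i$, where
  $i<n$, we assign a pair $(\sigma_\eta,E_\eta)$ prepared for $j$ and
  a sequence $\bar k_\eta$ of length $i$ that is admissible for it. We
  write $z_\eta$ for the point $z(\bar k_\eta)$ of this pair, and
  $z^e_\eta$ for its coordinate $e$.

  The root receives any pair prepared for $0$. Given $\eta$ and $m$,
  search for $k>\max(m,\#(\eta^\frown m))$ such that
  $\bar k_\eta{}^\frown k$ is admissible and each coordinate of
  $z(\bar k_\eta{}^\frown k)$ agrees with that of $z_\eta$ below
  $\#(\eta^\frown m)$. Such a $k$ exists because $z_\eta$ is a cluster
  point. If $i+1<n$, then $\eta^\frown m$ receives the same pair and
  the sequence $\bar k_\eta{}^\frown k$. If $i+1=n$, it receives the
  empty sequence and a pair prepared for $j+1$ whose string extends
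  $\sigma_\eta(\bar k_\eta{}^\frown k)$. By Lemma \ref{L:cluster}, the
  whole assignment is computable from $\emptyset^{(n+1)}$.

  For $e\in E_\eta\cap E_{\eta^\frown m}$ we have
  \begin{equation}\label{agree}
    z^e_{\eta^\frown m}\uh\#(\eta^\frown m)
    =z^e_\eta\uh\#(\eta^\frown m).
  \end{equation}
  When $i+1<n$, this is the choice of $k$. When $i+1=n$, the output of
  $\Phi_e$ on $\sigma_\eta(\bar k_\eta{}^\frown k)$ has length at
  least $k$, agrees with $z^e_\eta$ below $\#(\eta^\frown m)$, and is
  extended by $z^e_{\eta^\frown m}$.

  Each $q\in\omega^\omega$ gives an $n$-tuple
  $h^q=\bigcup_{\eta\prec q}\sigma_\eta$. We first show that no $h^q$
  computes a weakly $(n+2)$-generic. Suppose that $Y=\Phi_e^{h^q}$ is
  total. Then $e\in E_\eta$ for all $\eta\prec q$ of length at least
  $en$. The reals $z^e_\eta$ converge to $Y$ along $q$, since they
  extend $\Phi_e^{\sigma_\eta}$. For large $\ell$, let $\eta$ be the
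  longest initial segment of $q$ with $\#\eta<\ell$. By \eqref{agree},
  $Y\uh\ell=z^e_\eta\uh\ell$. So there is $\ell_0$ such that, for
  $\ell\ge\ell_0$, the string $Y\uh\ell$ lies in
  \[ T_\ell=\{z^e_\eta\uh\ell:\#\eta<\ell\text{ and }e\in E_\eta\}. \]
  Since $|T_\ell|\le\ell$, the set
  $\{\tau:|\tau|\ge\ell_0\text{ and }\tau\notin T_{|\tau|}\}$ is
  dense. It is computable from $\emptyset^{(n+1)}$, and $Y$ does not
  meet it.

  It remains to choose $q$. Let $F_j$ be the pointwise maximum of the
  first $j+1$ bounds in the given family. Having chosen $\eta\prec q$
  of length $jn$, let $x=|\sigma_\eta|$. Choose the next $n$ entries
  of $q$, one at a time, so large that the resulting $\bar k$
  satisfies $k_1>F_j(F_j(x))$ and $k_{i+1}>F_j(k_i)$. Each $h^q_i$ has
  constant value $k_i$ on $[x,k_1]$, so $h^q$ is $F_j$-separated on
  $[x,F_j(x)]$. The corresponding separation then holds for each of
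  the first $j+1$ bounds. Hence $h^q$ escapes every bound in the
  family.
\end{proof}

\section{The transfinite case}\label{trans}

Fix a computable ordinal $\alpha\ge1$ and a notation for it. The
ordinals up to $\alpha$ then have numerical codes, and we give $0$ the
code $0$. We now use an infinite sequence $h=(h_1,h_2,\dots)$ of
nondecreasing functions, and let its values decide how many of the
functions must be separated.

Given $y$, put $\alpha_0=\alpha$. While $\alpha_i>0$, let
$\alpha_{i+1}$ be the largest ordinal below $\alpha_i$ whose code is
at most $h_{i+1}(y)$. Let $d(y)$ be the number of steps taken to reach
$0$. Say that $h$ \emph{$\alpha$-escapes} $F$ if, for infinitely many
$x$, the tuple $(h_1,\dots,h_{d(F(x))})$ is $F$-separated on
$[x,F(x)]$.

\begin{thm}
  A real computes a weakly $(\alpha+1)$-generic if and only if it
  computes a sequence that $\alpha$-escapes every
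  $\Delta^0_{\alpha+1}$ bound.
\end{thm}

\begin{proof}
  Given a generic, define $g$ as in Lemma \ref{L:easy}, and let
  $h_i(x)=\max_{z\le x}g(\langle i,z\rangle)$. Given $F$ and a finite
  part of $g$, take $x$ beyond it and put $y=F(x)$. We can make
  $h_1,h_2,\dots$ in turn constant on $[x,y]$, each with a value large
  enough for separation. The value of $h_i$ determines $\alpha_i$, so
  only finitely many functions need to be treated. Thus the strings
  that ensure separation beyond a given point form a dense
  $\Delta^0_{\alpha+1}$ set.

  For the converse we use the representation of a $\Pi^0_\alpha$
  predicate $\theta(c)$ by computable infinitary formulas \cite{AK}.
  There is a computable family of numbered formulas, each with a rank
  at most $\alpha$, as follows. Formulas of rank $0$ have computable
  truth values. A formula of positive rank asserts that all of its
  \emph{children} are false, where the children form a computable set
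  of formulas of smaller rank. From $c$ we compute a formula
  $\varphi_c$ equivalent to $\theta(c)$. We may assume that the number
  of a formula is at least the code of its rank.

  Consider the formulas with number at most $b$, together with the
  $\varphi_c$ for $c\le b$. Let $B(b)$ be the maximum of $b$ and the
  numbers of their least true children, where these exist. This is a
  $\Delta^0_{\alpha+1}$ bound.

  At stage $t$, evaluate $\varphi_c$ while ignoring, at each depth
  $i\ge1$, the formulas whose number exceeds $h_i(t)$. What remains is
  a finitely branching well-founded tree, so the evaluation is
  computable from $h$. Believe $c$ if $c<h_1(t)$ and the result is
  true.

  Suppose that $(h_1,\dots,h_{d(y)})$ is $B$-separated on $[x,y]$,
  that $t\in[x,y]$, and that $c\le y$. By induction on $i$, the
  remaining formulas at depth $i$ have rank at most $\alpha_i$. In
  particular those at depth $d(y)$ have rank $0$. At any smaller
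  depth, separation ensures that a remaining formula with a true child
  has a true child that is not ignored. So the evaluation is correct.
  This is \eqref{correct}, and we also have $h_1(x)>y$. These are the
  only consequences of separation used in Section \ref{construction}.
  For a dense $\Sigma^0_{\alpha+1}$ set, the functions $f$ and $F$ of
  Lemma \ref{L:main} are $\Delta^0_{\alpha+1}$. Hence the same
  construction gives a weakly $(\alpha+1)$-generic.
\end{proof}

\section{The FIP case}\label{fip}

At the first level, witnesses can be verified, so each requirement
needs to act only once. This lets us replace the partial functions of
Theorem \ref{main}(2) with total ones.

\begin{proof}[Proof of Theorem \ref{chain}]
  By Theorem \ref{cdi}, it suffices to show that a real computes a
  1-generic if and only if it computes a descending chain.

  Let $G$ be 1-generic. Its columns $G^{[i]}$ are infinite. Let
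  $h_i(x)$ be the least element of $G^{[i]}$ that is at least $x$.
  Suppose that a functional $\Gamma$ is total on
  $\bigoplus_{j>i}G^{[j]}$, and fix $x_0$. Consider the c.e.\ set of
  strings $\sigma$ such that, for some $x\ge x_0$, the columns of
  $\sigma$ beyond $i$ make $\Gamma(x)$ converge to a value $v$, and
  column $i$ of $\sigma$ is defined and zero on $[x,x+v]$. Every
  initial segment of $G$ has an extension in this set: take $x$ beyond
  the segment, follow $G$ until $\Gamma(x)$ converges, and then alter
  column $i$ from $x$ on, lengthening the string if necessary. So $G$
  meets the set, and $h_i(x)>v$. Thus $\langle h_i\rangle$ is a
  descending chain.

  Conversely, let $\langle h_i\rangle$ be a descending chain, and let
  $\langle W_i\rangle$ list the c.e.\ sets of strings. We build
  $G=\bigcup_s\sigma_s$, starting from the empty string. At stage $s$,
  an index $i\le s$ \emph{requires attention} if it has not yet acted
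  and a proper extension of $\sigma_s$ enters $W_i$ within $h_i(s)$
  steps. The least such $i$ acts, by making $\sigma_{s+1}$ the first
  such extension. If there is none, let $\sigma_{s+1}=\sigma_s0$.

  Suppose that $G$ neither meets nor avoids $W_i$. Then $i$ never
  acts. Take $s_0\ge i$ such that no $j<i$ acts at any stage
  $s\ge s_0$. From then on no $j\le i$ requires attention, so the
  construction proceeds as though these indices were absent. Hence
  $\langle\sigma_s\rangle$ is computable from $\bigoplus_{j>i}h_j$.
  Let $r(s)$ be the number of steps needed for a proper extension of
  $\sigma_s$ to enter $W_i$. This function is total, as $G$ does not
  avoid $W_i$, and it too is computable from $\bigoplus_{j>i}h_j$. So
  $h_i(s)>r(s)$ for some $s\ge s_0$. Then $i$ requires attention at
  stage $s$, a contradiction.
\end{proof}

Below $\mathbf{0}'$, even the reference to growth can be dropped.

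\begin{cor}\label{C:delta2}
  A $\Delta^0_2$ real computes a 1-generic if and only if it computes
  a sequence $\langle A_i\rangle$ with
  $A_i\not\le_T\bigoplus_{j>i}A_j$ for all $i$.
\end{cor}

\begin{proof}
  The columns of a 1-generic form such a sequence, by the proof above.
  For the converse we use the argument of Miller and Martin \cite{MM}.
  Fix a uniformly computable approximation $A_{i,s}$, and let $h_i(x)$
  be the least $s>x$ with $A_{i,s}\uh x=A_i\uh x$. Then $h_i\le_T A_i$
  uniformly. Any function $r$ that dominates $h_i$ computes $A_i$. To
  find $A_i(x)$, search for $y>x$, past the point where domination
  begins, such that $A_{i,s}(x)$ is constant for $s\in[y,r(y)]$. This
  interval contains $h_i(y)$, so the constant is correct. Therefore
  $\langle h_i\rangle$ is a descending chain.
\end{proof}

Finite chains are not enough. Every finite linear order occurs as an
initial segment of the degrees below $\mathbf{0}'$ \cite{Le}, and the
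argument just given turns it into a finite descending chain of
functions. Its top computes no 1-generic, since a 1-generic bounds
incomparable degrees.

\section{Reverse Mathematics}

The proof in Section \ref{fip} needs only $\Sigma^0_1$ induction,
which is used to run the construction and to find $s_0$. It also
relativizes. With Theorem \ref{cdi}, this gives the following.

\begin{thm}
  $\RCA$ proves that the finite intersection principle holds if and
  only if, for every $X$, there is a descending chain relative to $X$.
\end{thm}

For the higher levels we consider four principles, in all of which set
parameters are allowed.

\begin{defn}
  Let $n\ge1$.
  \begin{enumerate}
  \item $\Pi^0_n\mathrm{G}$: for every uniformly $\Pi^0_n$ sequence of
    dense sets of strings, there is a real meeting all of them.
  \item $n$-GEN: for every $X$, there is a real that is $n$-generic
    relative to $X$.
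  \item $\Delta^0_{n+1}$-$\ESC$: for every $\Delta^0_{n+1}$-definable
    function $F$, there is a function $h$ with $h(x)>F(x)$ infinitely
    often.
  \item $\TS^{n}$: for every $c:[\N]^n\to\N$, there is an infinite set
    on which $c$ omits some color.
  \end{enumerate}
\end{defn}

The principle $\Pi^0_1\mathrm{G}$ is from Hirschfeldt, Shore and
Slaman \cite{HSS}. Adding $\Pi^0_n\mathrm{G}$ for all $n$ to $\RCA$
gives the system $\RCA^+$, introduced by Brown and Simpson \cite{BS}
to formalize the Baire category theorem. For the thin set theorem
$\TS^n$, see \cite{CGHJ}. When $n=1$, the equivalence in the next
theorem is the work of Conidis \cite{Co}, and the use of thin sets to
escape a $\Delta^0_2$ function is due to Patey \cite{Pa}.

\begin{thm}\label{rm}
  For each $n\ge1$, $\RCA+\mathrm{I}\Sigma^0_{n+1}$ proves
  \[ \TS^{n+1}\ \rightarrow\ \Delta^0_{n+1}\text{-}\ESC
    \ \leftrightarrow\ \Pi^0_n\mathrm{G}
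    \ \rightarrow\ n\text{-}\mathrm{GEN}. \]
\end{thm}

\begin{proof}
  Under $\mathrm{I}\Sigma^0_{n+1}$, the $\Delta^0_{n+1}$-definable
  sets form a model of $\RCA$ that contains the $n$th jump of every
  set. We may therefore define $\Delta^0_{n+1}$ functions by primitive
  recursion and minimization, and use induction on formulas that are
  bounded in them. This is all that Lemmas \ref{L:iterate},
  \ref{L:bounded} and \ref{L:main} require.

  Assume $\Delta^0_{n+1}$-$\ESC$, and let $\langle W_e\rangle$ be
  uniformly $\Pi^0_n$ and dense. Choose a $\Delta^0_{n+1}$ bound $f$
  such that, for all $e\le t$, each string of length $t$ has a proper
  extension with a true $e$-code at most $f(t)$. The resulting bound
  $F$ of Lemma \ref{L:main} then serves for every $e$. The functions
  $F_i$ of Lemma \ref{L:iterate} are $\Delta^0_{n+1}$ in the original
  parameters and $h_1,\dots,h_i$. So $n$ successive applications of
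  $\Delta^0_{n+1}$-$\ESC$ give an $n$-tuple escaping $F$. The real $G$
  that it computes meets every $W_e$.

  Next assume $\Pi^0_n\mathrm{G}$. It applies equally to dense
  $\Sigma^0_{n+1}$ sets, because we may replace
  $\exists u\,\theta(e,\tau,u)$ by the $\Pi^0_n$ condition
  $\exists\tau'\preceq\tau\,\exists u\le|\tau|\,\theta(e,\tau',u)$.
  For $W$ a $\Sigma^0_n$ set, the strings that are in $W$ or have no
  extension in $W$ form a dense $\Sigma^0_{n+1}$ set, uniformly in
  $W$. This gives $n$-GEN. Given $F$, consider for each $e$ the
  strings that have a $1$ beyond $e$ and are zero on $[x,x+F(x)]$ for
  some $x>e$. A real meeting all these sets is infinite, and the
  function sending $x$ to its least element that is at least $x$
  exceeds $F$ infinitely often.

  Finally assume $\TS^{n+1}$, and let $F$ be $\Delta^0_{n+1}$. We may
  suppose that $F$ is a bound. Put $a_0=0$ and $a_{j+1}=F(a_j)+1$.
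  Define a $\Delta^0_{n+1}$ coloring $g$ that is constant on each
  interval $[a_j,a_{j+1})$ and uses every color on infinitely many
  intervals. By the limit lemma, there is $c:[\N]^{n+1}\to\N$ with
  \[ g(x)=\lim_{s_1}\cdots\lim_{s_n}c(x,s_1,\dots,s_n). \]
  Let $c$ omit the color $i$ on the infinite set $H$. Taking the
  limits along $H$, we see that $H$ misses every interval of color
  $i$. Let $h(x)$ be the least element of $H$ that is at least $x$.
  Then $h(a_j)>F(a_j)$ whenever $[a_j,a_{j+1})$ has color $i$.
\end{proof}

\begin{cor}
  An $\omega$-model of $\RCA$ satisfies $\RCA^+$ if and only if each
  function arithmetical in one of its sets fails to dominate some
  function in the model. In particular, every $\omega$-model of $\RCA$
  that satisfies $\TS^n$ for all $n$ satisfies $\RCA^+$.
\end{cor}

Two matters are left open. Theorem \ref{main}(4) shows that the length
of the tuple is optimal, but its proof does not produce functions that
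escape one after another, as those in Corollary \ref{C:iterate} do.

\begin{question}
  For $n\ge 3$, can the number of functions in Corollary
  \ref{C:iterate} be reduced, if each is required to be dominated by
  no function arithmetical in the earlier ones?
\end{question}

Also, the proof of Theorem \ref{chain} relies on each requirement
acting once, which fails when witnesses can only be guessed.

\begin{question}
  Let $n\ge2$, and suppose that, for every $i$, no function
  $\Delta^0_n$ in $\bigoplus_{j>i}h_j$ dominates $h_i$. Must
  $\langle h_i\rangle$ compute an $n$-generic?
\end{question}

\end{document}
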